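# Infinitely many compact steady and shrinking solitons of the modified Laplacian coflow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grigorian found compact steady solitons of the modified Laplacian coflow on the product of a circle with a Calabi–Yau threefold. For warped products over nearly Kähler manifolds he found only solutions whose torsion has constant eigenvalues. We construct infinitely many inhomogeneous steady solitons on $S^7$, and on an $S^3$-bundle over every closed self-dual Einstein four-manifold. Every homotopy class of $G_2$-structures on $S^7$ contains a steady soliton. For the scale-invariant flow we construct infinitely many inhomogeneous shrinking solitons on $S^7$.

## 1. Introduction

Let $\varphi$ be a $G_2$-structure whose dual form $\psi=*\varphi$ is closed. Let $H=\operatorname{Tr}T=\frac14*(d\varphi\wedge\varphi)$ be the trace of its torsion. The modified Laplacian coflow [G1], with constant $C\in\mathbb R$, is
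$$\partial_\tau\psi=\Delta\psi+2d\big((C-H)\varphi\big).$$
A *soliton* is a solution of
$$\Delta\psi+2d\big((C-H)\varphi\big)=\mathcal L_V\psi+4\mu\psi,\qquad d\psi=0,\tag{1}$$
where $V$ is a vector field and $\mu$ is a constant. It is *steady* if $\mu=0$ and *shrinking* if $\mu<0$. When $\mu=0$ or $C=0$, it generates a self-similar solution $(1+2\mu\tau)^2f_\tau^*\psi$ of the flow, where the $f_\tau$ are diffeomorphisms.

### Previous results

Karigiannis, McKay and Tsui [KMT] studied solitons of the unmodified coflow on warped products $L^1\times N^6$. Grigorian [G2, §6] studied (1) on the same spaces.

- For $N$ Calabi–Yau, he solved the equations and obtained compact steady solitons on $S^1\times N$ when $C\ne0$. Their metric is the Ricci-flat product.
- For $N$ nearly Kähler, he classified the solutions in which one of the three unknown functions is constant. All of them have constant $H$. The general system was left unsolved.

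Nearly parallel $G_2$-structures are solitons with $V=0$ and constant $H$. Lotay and Stein [LS] study their stability. Invariant solitons on Lie groups (see [KL] and its references) also have constant $H$.

To my knowledge, Grigorian's Calabi–Yau examples were, up to quotients, the only known compact solitons with nonconstant $H$. In particular, none was known that is simply connected or shrinking.

### New results

For a closed, connected, self-dual Einstein four-manifold $X$, let $M_X$ be the unit sphere bundle of $\Lambda^2_-X\oplus\mathbb R$.

**Theorem A.** *Let $M=S^7$ or $M=M_X$. For every $C\neq0$ and every integer $n\ge1$, there is a smooth steady soliton on $M$ for which the critical set of $H$ has exactly $2n+3$ components. Thus $M$ carries infinitely many steady solitons, pairwise non-isomorphic even up to scale.*

The simply connected examples include $S^7$, $S^3\times K3$, $M_{S^4}$ and $M_{\mathbb{CP}^2}$. Hyperbolic manifolds $X$ give infinitely many further diffeomorphism types.

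**Theorem B.** *Every homotopy class of $G_2$-structures on the oriented sphere $S^7$ contains a steady soliton with $C=1$ or $C=-1$.*

**Theorem C.** *For $C=0$ there are infinitely many smooth $G_2$-invariant shrinking solitons on $S^7$ with nonconstant $H$, pairwise non-isomorphic even up to scale.*

In Theorems A and C the $G_2$-structures are neither locally homogeneous nor nearly parallel, and $V$ is not a Killing field. The examples on $S^7$ solve Grigorian's nearly Kähler system with $N=S^6$. We prove existence only and claim no classification.

We shoot from a singular orbit and then reflect. This strategy comes from mean curvature flow, notably from the immersed self-shrinkers of Drugan and Kleene [DK], who use solutions near the plane and near the cylinder. Our system has an additional unknown and needs different estimates, all of which are proved below.

## 2. Reduction to an ODE

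### 2.1 Backgrounds

We use torsion-free $G_2$-manifolds which, away from a centre $\{t=0\}$, have the form
$$\varphi_0=dt\wedge\omega+v\operatorname{Re}\Omega,\qquad \psi_0=\tfrac12\omega^2-dt\wedge v\operatorname{Im}\Omega .$$
Here $(\omega_t,v(t)\Omega)$ is a family of $SU(3)$-structures on a closed connected manifold $Z^6$, and $\Omega$ is independent of $t$. A dot denotes $d/dt$. The torsion-free condition gives
$$d_Z\omega=\dot v\operatorname{Re}\Omega,\qquad d\operatorname{Re}\Omega=0,\qquad v\,d\operatorname{Im}\Omega=-\omega\wedge\dot\omega.\tag{2}$$
Put $\rho=v/\dot v$. There are two cases.

**(F)** Flat $\mathbb R^7$, with $Z=S^6$, $\omega_t=t^2\omega_1$, $v=t^3$ and $\rho=t/3$.

**(BS)** The Bryant–Salamon structure [BS] on $\{1+\varepsilon r^2>0\}\subset\Lambda^2_-X$. Here $r$ is the fibre radius and $\varepsilon$ is a fixed positive multiple of the scalar curvature of $X$. Let $Z$ be the twistor space, $r\omega_h$ the tautological two-form, and $r^2dr\wedge\omega_f$ the vertical volume form. With $w=(1+\varepsilon r^2)^{1/4}$ and suitable normalisations, the form
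$$\varphi_0=w^{-3}r^2dr\wedge\omega_f+w\,d(r\omega_h)$$
is torsion-free, with metric $w^{-2}g_{\rm fibre}+w^2g_X$. For $\varepsilon=0$ it is locally the product of $\mathbb R^3$ with a hyperkähler manifold.

In this case $dt=dr/w$, $v=rw$ and $\operatorname{Re}\Omega=d\omega_h$. The real part and the orientation determine $\Omega$, so $\Omega$ is independent of $t$. Differentiation gives
$$\rho=\frac{2rw^3}{2+3\varepsilon r^2},\qquad \dot\rho=\frac13+\frac{8}{3(2+3\varepsilon r^2)^2}.$$

In both cases $\rho$ is odd and analytic in $t$, and in case (BS) it is jointly analytic in $(t,\varepsilon)$. In case (F), and in case (BS) with $\varepsilon\ge0$, we have for all $t\ge0$
$$\tfrac13\le\dot\rho\le1,\qquad\ddot\rho\le0,\qquad t/3\le\rho\le t.\tag{3}$$

### 2.2 The equations

Given functions $t(s)>0$ and $\theta(s)$, put $\Theta_++i\Theta_-=v(t)e^{i\theta}\Omega$ and
$$\varphi=ds\wedge\omega_{t(s)}+\Theta_+,\qquad\psi=\tfrac12\omega^2-ds\wedge\Theta_-.\tag{4}$$
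In case (F) this is the ansatz of [KMT, G2]. A prime denotes $d/ds$.

**Proposition 2.1.** *Assume that $\mu=0$ or that the background is (F). Suppose that*
$$
\begin{aligned}
t'&=\cos\theta,\\
\theta'&=2C-\frac{3\sin\theta}{\rho}-p\cos\theta-\mu t\sin\theta,\\
p'&=-\frac{\theta'}\rho+\frac{\dot\rho\sin\theta}{\rho^2}-\mu\sin\theta .
\end{aligned}\tag{5}
$$
*Then (4) solves (1) with $V=l\,\partial_s$, where $l=p\sin\theta-\mu t\cos\theta$. Moreover,*
$$H=\theta'+2\sin\theta/\rho,\qquad H'=l\,\theta'.\tag{6}$$

*Proof.* Write $K=1/\rho$. By (2),
$$d_Z\Theta_+=\sin\theta\,\omega\wedge\dot\omega,\qquad d_Z\Theta_-=-\cos\theta\,\omega\wedge\dot\omega,\qquad d_Z\omega=K(\cos\theta\,\Theta_++\sin\theta\,\Theta_-).$$
Hence $d\psi=(t'-\cos\theta)\,ds\wedge\omega\wedge\dot\omega=0$, and
$$d\varphi=-(\theta'+K\sin\theta)\,ds\wedge\Theta_-+\sin\theta\,\omega\wedge\dot\omega .$$
The form $\dot\omega$ has type $(1,1)$. Its trace with respect to $\omega$ is $2K$, because $\omega^3/v^2$ is independent of $t$. Thus $*_Z(\omega\wedge\dot\omega)=2K\omega-\dot\omega$, and
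$$*d\varphi=(\theta'+K\sin\theta)\Theta_++\sin\theta\,ds\wedge(2K\omega-\dot\omega).$$
Pairing with $\varphi$ gives the formula for $H$.

Equation (1) says that $d\chi=4\mu\psi$, where
$$\chi=*d\varphi+2(C-H)\varphi-V\lrcorner\psi=A\Theta_++l\Theta_-+ds\wedge(B\omega-\sin\theta\,\dot\omega),$$
with $A=2C-\theta'-3K\sin\theta$ and $B=A-\theta'+K\sin\theta$. By (5), $A=p\cos\theta+\mu t\sin\theta$. Therefore
$$A\Theta_++l\Theta_-=pv\operatorname{Re}\Omega-\mu tv\operatorname{Im}\Omega .$$
In case (F) we have $tK=3$ and $-d(tv\operatorname{Im}\Omega)=4\psi+4v\sin\theta\,ds\wedge\operatorname{Re}\Omega$. So under either hypothesis,
$$
\begin{aligned}
d\chi-4\mu\psi&=\big[(pv)'-B\dot v+\ddot v\sin\theta+4\mu v\sin\theta\big]\,ds\wedge\operatorname{Re}\Omega\\
&=v\big[p'+K\theta'+\dot K\sin\theta+\mu\sin\theta\big]\,ds\wedge\operatorname{Re}\Omega=0 .
\end{aligned}
$$
Differentiating the second equation of (5) and using the third gives $H'=l\theta'$. ∎

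### 2.3 Smooth closing

Put
$$b=\sin\theta/\rho,\qquad\sigma=\theta'-\dot\rho\,b=2C-(3+\dot\rho+\mu t\rho)b-p\cos\theta .$$
Near $t=\theta=0$ we have $\cos\theta=\sqrt{1-\rho^2b^2}$, and (5) becomes
$$t\frac{db}{dt}=\frac t\rho\,\sigma,\qquad t\frac{dp}{dt}=-\frac t\rho\,\frac{\sigma+\mu\rho^2b}{\cos\theta}.$$
The right side is analytic and even in $t$. At $t=0$ it vanishes on the line $(3+\dot\rho(0))b+p=2C$. Its Jacobian there has eigenvalues $0$ and $-k$, where $k=1+2/\dot\rho(0)>0$.

We use the classical Briot–Bouquet theorem. If $F$ is analytic, $F(0,u_0)=0$, and $D_uF(0,u_0)$ has no positive integer eigenvalue, then $t\,du/dt=F(t,u)$ has a unique analytic solution with $u(0)=u_0$. This solution depends analytically on parameters.

So for each $p_0\in\mathbb R$ there is a *regular solution* of (5), with $(t,\theta,p)(0)=(0,0,p_0)$. By uniqueness, $t$ and $\theta$ are odd in $s$, and $p$ is even. The derivative $\theta'(0)$ has the sign of $2C-p_0$. We continue the solution as long as $t>0$. On compact subintervals, including $s=0$, it depends smoothly on $p_0,\mu,\varepsilon$.

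**Lemma 2.2.** *Suppose a regular solution has $p(S)=\cos\theta(S)=0$ for some $S>0$. Then it defines a smooth soliton on $S^7$ in case (F), and on $M_X$ in case (BS). If $H$ is nonconstant, then $V$ is not Killing.*

*Proof.* Since $2\theta(S)$ is an odd multiple of $\pi$, the triple
$$\big(t(2S-s),\ 2\theta(S)-\theta(2S-s),\ -p(2S-s)\big)$$
also solves (5). By uniqueness it is the original solution. Thus $t$ returns to zero at $s=2S$.

Near either end, use $t$ as a coordinate. The function $t^2$ and the vector field $E=t\partial_t$ are smooth across the centre of the background. We have
$$\varphi=\cos\theta\,\varphi_0+\frac{1/t'-\cos\theta}{t^2}\;t\,dt\wedge(E\lrcorner\varphi_0)+\frac{\sin\theta}{t}\,E\lrcorner\psi_0,\qquad V=\frac{l\,t'}tE.\tag{7}$$
All the scalar coefficients are smooth functions of $t^2$, and $\varphi=\pm\varphi_0$ at the centre. So $\varphi$ extends to a smooth $G_2$-structure, and $V$ to a smooth vector field, on the double of a ball or of a disc bundle. This double is $S^7$ or $M_X$. Equation (1) holds there by continuity.

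Finally, $(\mathcal L_Vg)(\partial_s,\partial_s)=2l'$ and $l(0)=0$. If $V$ is Killing then $l\equiv0$, and $H$ is constant by (6). ∎

## 3. Steady solitons

Let $\mu=0$. By scaling and the symmetry $(\theta,p,C)\mapsto(-\theta,-p,-C)$, we may take $2C=1$. Assume (3) for now. Then
$$p'=-\sigma/\rho,\qquad b'=-p'\cos\theta,\qquad\sigma=1-p\cos\theta-q(t)\sin\theta,$$
where $q=(3+\dot\rho)/\rho$ is decreasing. Differentiating gives
$$\sigma'=\Big(p\sin\theta-\frac{2+\dot\rho}{\rho}\cos\theta\Big)\sigma+b\,\big(p\dot\rho\sin\theta-\ddot\rho\cos\theta\big).\tag{8}$$

**Lemma 3.1.** *If $0<p_0<1$, then along the regular solution $p$ has a first zero $S$. On $(0,S]$ we have $t>0$, $\theta'>0$ and $p'<0$.*

*Proof.* For small $s>0$ the last term of (8) is positive, and the coefficient of $\sigma$ is $-k/s+O(s)$. The integrating factor vanishes at $s=0$, so $\sigma>0$ for small $s$. Let $(0,S)$ be the maximal interval on which $t,p,\sigma>0$, and put $\delta=1-p_0$.

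On this interval $p$ decreases. Where $\sin\theta\ge0$ we have $\theta'=\sigma+\dot\rho b>0$. Where $\sin\theta\le0$ we have $\sigma\ge\theta'\ge\delta$. Also $\theta'\ge\delta-9/t$ everywhere.

*Step 1: $S$ is finite.* Suppose that $S=\infty$. We first show that $\theta$ cannot have a finite limit $\theta_\infty$.

- If $\sin\theta_\infty>0$, then eventually $\theta'\ge\dot\rho b\ge\sin\theta/(3s)$, which is not integrable.
- If $\sin\theta_\infty<0$, then eventually $\theta'\ge\delta$.
- If $\sin\theta_\infty=0$, then $t>0$ forces $\cos\theta_\infty=1$. Hence $t\to\infty$, and eventually $\theta'\ge\delta/2$.

Thus $\theta\to\infty$. Since $dt/d\theta\le2/\delta$ whenever $t\ge18/\delta$, we have $t\le(18+2\theta)/\delta$. Where $\sin\theta\le0$ it follows that
$$-\frac{dp}{d\theta}\ge\frac1\rho\ge\frac{\delta}{18+2\theta}.$$
The integral over this set diverges, contradicting $p>0$.

*Step 2: a reflection inequality.* Let $\theta_*\in\frac\pi2+2\pi\mathbb Z$ be a value attained by $\theta$. For $0\le x<\pi/2$, write $t_\pm,p_\pm,\sigma_\pm,D_\pm$ for the values of $t,p,\sigma,\theta'$ at $\theta=\theta_*\pm x$, as long as these are attained on $(0,S)$. Then
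$$D_\pm=1-\frac{3\cos x}{\rho(t_\pm)}\pm p_\pm\sin x,\qquad\frac{dt_\pm}{dx}=-\frac{\sin x}{D_\pm}.$$
Hence $z=t_+-t_-$ satisfies $z(0)=0$ and
$$\frac{dz}{dx}=\frac{\sin x}{D_+D_-}\Big[3\cos x\Big(\frac1{\rho(t_-)}-\frac1{\rho(t_+)}\Big)+(p_++p_-)\sin x\Big].$$
The right side has the form $c(x)z+f(x)$, with $c\ge0$ continuous and $f>0$ for $x>0$. So $z$ is positive and increasing for $x>0$. Since $q$ is decreasing, it follows that $\sigma_+\ge\sigma_-$.

*Step 3: the endpoint.* As $|b'|\le|p'|$, the functions $b$ and $\theta'$ are bounded. Thus $t,\theta,p$ have limits at $S$.

If $t(S)=0$, then $\sin\theta(S)=0$ and $\cos\theta(S)=-1$. This contradicts Step 2, since $t_+>z$ and $z$ is positive and increasing. Hence $t(S)>0$.

If $\sigma(S)=0$, then $\sin\theta(S)>0$. When $\cos\theta(S)<0$, this contradicts $\sigma_+\ge\sigma_-$. When $\cos\theta(S)\ge0$, the last term of (8) is nonnegative just before $S$, so again $\sigma$ cannot reach zero. Therefore $\sigma(S)>0$ and $p(S)=0$. ∎

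The zero $S$ is transverse. Hence $\Phi(p_0)=\theta(S)$ is continuous on $(0,1)$.

**Lemma 3.2.** *We have $\Phi(p_0)\to\infty$ as $p_0\to1$, and $\Phi(p_0)<\pi$ for small $p_0>0$.*

*Proof.* Suppose that $\Phi\le m$ along a sequence $p_0\to1$. Fix $R$ with $R-2m>\max(18,8m)$. For $p_0=1$ the regular solution is $(s,0,1)$. So for $p_0$ near $1$, the solution reaches $t=R$ before time $S$, with $p>1/2$.

Where $\cos\theta\le0$ and $t\ge18$, we have $\theta'\ge1/2$ and so $dt/d\theta\ge-2$. Therefore $t\ge R-2m$ from then until $S$. Also $\sigma\le\frac43\theta'$. This is clear where $b\ge0$, and it follows from $\theta'\ge3|b|$ where $b<0$. Thus $-dp/d\theta\le4/t$. The remaining decrease of $p$ is at most $4m/(R-2m)<1/2$, a contradiction.

For the second claim, first suppose $\varepsilon>0$. When $p_0=0$ we have $p=O(s^2)$ and $-\ddot\rho=4\varepsilon s+O(s^3)$. By (8), $\sigma>0$ and hence $p<0$ for small $s>0$. Continuous dependence gives $S\to0$ and $\Phi\to0$ as $p_0\to0$.

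In the remaining cases $\rho=t/\kappa$ with $\kappa\in\{1,3\}$, and (8) reads
$$(t^k\sigma)'=t^kp\,\theta'\sin\theta .$$
For $p_0=0$ the solution is
$$p=0,\qquad\theta=s/R_0,\qquad t=R_0\sin\theta,\qquad R_0=3\kappa+1.\tag{9}$$
Let $s_1=\pi R_0/2$. Choose $s_2<\pi R_0$ so close to $\pi R_0$ that, along (9),
$$Q:=\kappa\int_0^{s_1}t^k\theta'\sin\theta\,ds\cdot\int_{s_1}^{s_2}t^{-k-1}ds>1 .$$
For small $p_0>0$ we still have $Q>1$, and $0<\theta<\pi$ on $(0,s_2]$. If $S\ge s_2$, then on $[s_1,s_2]$
$$t^k\sigma\ge p(s_1)\int_0^{s_1}t^k\theta'\sin\theta\,ds .$$
Integrating $p'=-\kappa\sigma/t$ gives $p(s_1)-p(s_2)\ge Qp(s_1)$, contradicting $p(s_2)\ge0$. So $S<s_2$ and $\Phi<\pi$. ∎

**Proof of Theorem A.** Fix $n\ge1$. In case (F), and in case (BS) with $\varepsilon\ge0$, Lemma 3.2 gives a $p_0$ with $\Phi(p_0)=(n+\frac12)\pi$.

Now suppose $X$ has negative scalar curvature. For the ODE with $\varepsilon=0$, choose $[p_1,p_2]\subset(0,1)$ with $\Phi(p_1)<(n+\frac12)\pi<\Phi(p_2)$. For $p_0$ in this compact interval, the first zero $S$ is transverse, $\theta'>0$ on $[0,S]$, and $t$ is uniformly bounded there. These properties and the two inequalities persist for small $|\varepsilon|$. Scaling up the metric of $X$ makes $|\varepsilon|$ as small as required. So again $\Phi$ takes the value $(n+\frac12)\pi$.

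In every case Lemma 2.2 gives a smooth steady soliton on $M$, along which $\theta$ increases strictly from $0$ to $(2n+1)\pi$. By (6), $H'=p\,\theta'\sin\theta$. The critical set of $H$ therefore consists of the two ends, the $2n$ hypersurfaces $\theta=\pi,\dots,2n\pi$, and the hypersurface $s=S$. It has $2n+3$ components. ∎

## 4. Homotopy classes on $S^7$

**Proof of Theorem B.** Section 3, together with the round solution (9), gives for every odd integer $N$ a steady soliton on $S^7$ in which $\theta$ runs from $0$ to $N\pi$. We may take $C=\operatorname{sign}N$. All these structures induce the orientation $ds\wedge\omega_1^3$.

Scaling preserves the homotopy class, so we may assume that $s\in[0,\pi]$. Interpolate linearly between $(t,\theta)$ and $(\sin s,Ns)$ in (4). This preserves the parity conditions and the values of $t'$ and $\theta$ at both ends. By (7) it is a homotopy through smooth $G_2$-structures. Its endpoint $\varphi_N$ induces the round metric.

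By Bryant [B, §3], the $G_2$-structures with the same metric and orientation as $\varphi_1$ are
$$(f^2-|Y|^2)\varphi_1+2f\,Y\lrcorner\psi_1+2Y^\flat\wedge(Y\lrcorner\varphi_1),\qquad f^2+|Y|^2=1,$$
with $(f,Y)$ determined up to sign. As $S^7$ is simply connected, $(f,Y)$ can be chosen globally. It defines a map $S^7\to S^7$ by $x\mapsto f(x)x+Y(x)$. The space of metrics is contractible, and the antipodal map of $S^7$ has degree one. So the degree of this map identifies the homotopy classes of oriented $G_2$-structures with $\mathbb Z$ (compare [CN]).

Substitution shows that $\varphi_{2j+1}$ corresponds to $f=\cos js$ and $Y=\sin js\,\partial_s$. The associated map is
$$(\cos s,\ \sin s\cdot z)\longmapsto\big(\cos(j+1)s,\ \sin(j+1)s\cdot z\big),\qquad z\in S^6.$$
This is the power map $x\mapsto x^{j+1}$ of the unit octonions, which has degree $j+1$. Every integer occurs. ∎

## 5. Shrinking solitons

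Take the background (F), with $C=0$ and $\mu=-1$. Writing $a=\theta'$, the system is
$$t'=\cos\theta,\qquad a=\Big(t-\frac9t\Big)\sin\theta-p\cos\theta,\qquad p'=\Big(1+\frac3{t^2}\Big)\sin\theta-\frac{3a}t.\tag{10}$$
Here $l=p\sin\theta+t\cos\theta$. Differentiation gives
$$a'=\Big(l-\frac{6\cos\theta}t\Big)a+\frac{6\sin\theta\cos\theta}{t^2},\tag{11}$$
$$(tp)'=\Big(2t-\frac6t\Big)\sin\theta-4a=\tfrac23p\cos\theta+\tfrac43t\sin\theta-\tfrac{10}3a.\tag{12}$$
Since $|t'|\le1$ and (10) is affine in $p$, a solution can end in finite time only if $t\to0$.

Besides $\theta\mapsto\theta+2\pi$, there are two symmetries:

- the *mirror* $(t,\theta,p)\mapsto(t,-\theta,-p)$, which preserves $l$;
- the *reversal* $(t,\theta,p)(s)\mapsto(t,\pi-\theta,-p)(-s)$, which changes the sign of $l$.

For $\lambda>0$, let $\gamma_\lambda$ be the regular solution with $p_0=-\lambda$. It has $a(0)=\lambda/10$. The solution $\gamma_{\sqrt{10}}$ is the round sphere, with $t=\sqrt{10}\sin\theta$ and $p=-\sqrt{10}\cos\theta$.

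The sets $\{\sin\theta=p=0\}$ and $\{t=3,\ \cos\theta=0\}$ are invariant, so $\gamma_\lambda$ never meets them. At a critical point of $t$ we have $t''=9/t-t$. Thus all critical points of $t$ along $\gamma_\lambda$ are nondegenerate. They alternate between maxima, where $t>3$, and minima, where $t<3$. We call the minima *necks*.

By Lemma 2.2, a neck with $l=0$ produces a soliton on $S^7$. We will show that "$l\le0$ at the first $j$ necks" is a closed condition on $\lambda$, and that it holds strictly for large $\lambda$.

### 5.1 Closedness

**Lemma 5.1.** *Suppose that at some time $0\le\theta<\pi/2$ and $a\ge0$, with $\theta$ and $a$ not both zero. Then $a>0$ afterwards until $\theta=\pi/2$. This value is reached in finite time, at a maximum of $t$. On the part of this arc where $t<3$, the function*
$$G=-p\,t^{1/3}(9-t^2)^{-2/3}$$
*is positive and nondecreasing.*

*Proof.* By (11), $a$ stays positive up to and including the time at which $\theta=\pi/2$. Suppose that time does not exist. Then the solution exists forever, $t$ increases, and $\int a\,ds<\infty$. By (10), $p\to\infty$, and so $l\to\infty$. Now (11) gives $a'\ge a$ eventually, a contradiction.

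For $t<3$, the inequality $a\ge0$ says $-p\ge(9/t-t)\tan\theta$, and $p<0$. Hence
$$\frac{dp}{dt}\le\Big(1+\frac3{t^2}\Big)\tan\theta\le|p|\,\frac{t^2+3}{t(9-t^2)}.$$
This is equivalent to $dG/dt\ge0$. ∎

**Lemma 5.2.** *There is an absolute constant $t_*$ with the following property. Every neck with $l\ge0$ is followed by a maximum of $t$, and between the two we have $a\ne0$ and $t\le t_*$.*

*Proof.* By symmetry, assume that at the neck $\theta=\pi/2$, $t=t_0<3$ and $p\ge0$.

*Step 1: from $\theta=\pi/2$ to $\theta=0$.* Work on the maximal interval after the neck on which $\theta>0$ and $a<0$. There $t$ increases and $p'\ge-3a/t$, so
$$p\ge3(\pi/2-\theta)/t.\tag{13}$$
Define $x$ by $dx=\sin\theta\,ds$, and put
$$z=t_x=\cot\theta,\qquad U=-\frac a{\sin\theta}=pz+\frac9t-t,\qquad W=pz_x-\frac{6z}{t^2}.$$
From (10),
$$z_x=(1+z^2)U,\qquad U_x=\frac{3zU}t+W,\qquad W_x=\Big(1-\frac3{t^2}+\frac{3U}t\Big)z_x+pz_{xx}+\frac{12z^2}{t^3}.$$
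The coefficient of $z_x$ in the last equation is at least $1/2$. This is clear if $t^2\ge6$, and otherwise it follows from $U\ge9/t-t\ge3/t$. Also $z_{xx}\ge(1+z^2)W$. Consequently
$$(W-z/2)_x\ge p(1+z^2)(W-z/2).$$
At the neck $W-z/2\ge0$, so $W\ge z/2$ throughout. It follows that
$$U\ge U|_{\rm neck}+(t-t_0)/2 .$$
In particular, $a$ cannot vanish while $\theta>0$.

Since $d\log\sin\theta/dt=-U$, we obtain $\sin\theta\le e^{-(t-t_0)^2/4}$. Together with (13), this gives an absolute constant $t_1\ge18$ such that
$$\frac{d\theta}{dt}=\Big(t-\frac9t\Big)\tan\theta-p\le-\frac1t\qquad\text{for }t\ge t_1 .$$
So $\theta$ reaches $0$ at some $t\le t_2:=e^{\pi/2}t_1$. At that point $-a=p\ge3\pi/(2t)$.

*Step 2: from $\theta=0$ to the maximum.* Apply the mirror symmetry. We obtain an arc as in Lemma 5.1, starting at $\theta=0$ with $t\le t_2$ and $p\le-3\pi/(2t)$.

This arc contains a point with $t=\bar t\in[2,t_2]$ and $p\le-\delta$, where $\delta>0$ is absolute. If the arc starts at $t\ge2$, take its initial point. Otherwise $G\ge\frac{3\pi}2\,18^{-2/3}$ initially, and we take $\bar t=2$.

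As $\theta$ is increasing, for $t\ge\bar t$ we have
$$p\le-\delta+\tan\theta\int_{\bar t}^t\Big(1+\frac3{u^2}\Big)du\le-\delta+\big(t-\tfrac12\big)\tan\theta .$$
Hence $d\theta/dt\ge\delta+(\frac12-\frac9t)\tan\theta\ge\delta$ for $t\ge t_2$. We may take $t_*=t_2+\pi/(2\delta)$. ∎

**Lemma 5.3.** *Fix $j\ge1$. The set of $\lambda>0$ for which $\gamma_\lambda$ has at least $j$ necks, with $l\le0$ at each of the first $j$, is closed in $(0,\infty)$.*

*Proof.* Let $\lambda_m\to\lambda>0$, with each $\lambda_m$ in the set. By nondegeneracy, the $i$-th critical point of $t$ on $\gamma_\lambda$, if it exists, is the limit of the $i$-th critical points on $\gamma_{\lambda_m}$. So it suffices to show that $\gamma_\lambda$ has at least $2j$ critical points.

Suppose it has exactly $i<2j$. By Lemma 5.1, $i\ge1$. Using the symmetries, assume that $\theta=\pi/2$ at the $i$-th critical point, on $\gamma_\lambda$ and on all $\gamma_{\lambda_m}$ with $m$ large.

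By Lemma 5.2 and reversal, each of the first $j$ maxima of $\gamma_{\lambda_m}$ has $t\le t_*$. Moreover $a\ne0$ from each of these maxima to the following neck.

*Case 1: the last critical point is a neck.* Just after it, $a<0$ and $0<\theta<\pi/2$. The functions $a$ and $\theta$ cannot vanish simultaneously. If either reached zero, Lemma 5.1 or its mirror image would give another critical point. So $\theta$ decreases within $(0,\pi/2)$ forever, and $t\to\infty$. For large $m$ the next maximum of $\gamma_{\lambda_m}$ then exceeds $t_*$, a contradiction.

*Case 2: the last critical point is a maximum.* On $\gamma_{\lambda_m}$ we have $a>0$ until the next neck. That neck therefore has $\theta=3\pi/2$ and $p=-l\ge0$.

For $\pi\le\theta\le3\pi/2$ we have $p'\le-3a/t$, and $t$ is decreasing. Hence $p\ge0$ on this range, and $tp\ge3\pi/2$ at $\theta=\pi$. By the first expression in (12), $tp\ge3\pi/2$ also wherever $\pi/2\le\theta\le\pi$ and $t\le\sqrt3$.

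Now pass to the limit. After its last critical point, $\gamma_\lambda$ has $a\ge0$ and $\pi/2<\theta<3\pi/2$. It satisfies
$$p\ge0\ \text{ where }\theta>\pi,\qquad tp\ge3\pi/2\ \text{ where }\theta<\pi\text{ and }t<\sqrt3 .$$
Also $\int ds/t$ diverges at the end of its interval of existence. Indeed, either that interval is infinite and $t$ is bounded, or $t\to0$ with $|t'|\le1$.

If $\theta>\pi$ eventually, then (10) gives $p'\le-c/t$ eventually, for some $c>0$. So $p\to-\infty$, a contradiction.

Otherwise $\theta<\pi$ throughout, since $\theta$ cannot remain equal to $\pi$. Then $t\to0$ in finite time. The second expression in (12) gives $(tp)'\le-c/t$ near the end. So $tp\to-\infty$, again a contradiction. ∎

### 5.2 Passage along the cylinder

Where $\cos\theta\ne0$, put
$$y=\frac{d\theta}{dt}=\frac a{\cos\theta}=\Big(t-\frac9t\Big)\tan\theta-p .$$
By (11),
$$y'=\Big(l-\frac{6\cos\theta}t\Big)y+\Big(y^2+\frac6{t^2}\Big)\sin\theta.\tag{14}$$
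Call a point of a solution an *entry of depth $\Lambda$* if, up to the mirror symmetry and shifts of $\theta$ by $2\pi$,
$$t\ge1,\qquad0<\theta<\pi/2,\qquad0\le y\le2,\qquad p\le-\Lambda .$$

**Lemma 5.4.** *For every $\Lambda>0$ there is a $\Lambda'>0$ with the following property. Every entry of depth $\Lambda'$ is followed by a maximum of $t$, then a neck with $l<0$, and then an entry of depth $\Lambda$, with no other critical points of $t$ in between.*

*Proof.* Take any sequence of solutions with entries of depths $\Lambda_m\to\infty$. It suffices to prove the conclusion for large $m$ along a subsequence.

*Step 1: convergence to the cylinder.* Follow the arc of Lemma 5.1 from the entry. While $p\le-30$ and $y\le2$, we have
$$(9/t-t)\tan\theta=-p-y\ge28.\tag{15}$$
Hence $t<3$, $\sin\theta>1/2$ and $l\le-12$. By (14), $y'\le-24+10<0$ whenever $y=2$. Thus $0\le y\le2$ and $t<3$ persist until $p$ first equals $-30$. This must happen, because the arc ends with $t>3$.

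At the entry $G\ge\Lambda_m/4$. By the monotonicity of $G$, the value of $t$ at the point where $p=-30$ tends to $3$ as $m\to\infty$. By (15), the value of $\theta$ there tends to $\pi/2$.

Translate $s$ so that this point is at $s_0=-45/2$. The solutions then converge, on compact subsets of $\mathbb R$, to the cylinder solution
$$(t,\theta,p)=(3,\ \pi/2,\ 4s/3).$$
The times of the entries tend to $-\infty$, since the values of $p$ there do.

*Step 2: the linear limit.* The pair $(\cos\theta,a)$ solves the linear system formed by $(\cos\theta)'=-a\sin\theta$ and (11). Divide the pair by its Euclidean norm at $s_0$. A subsequence converges locally uniformly to a nonzero solution $(\xi,\alpha)$ of
$$\xi'=-\alpha,\qquad\alpha'=\tfrac43s\,\alpha+\tfrac23\xi .$$
For $s\le s_0$ we have $0\le\alpha\le2\xi$. So $\xi$, $\alpha$ and $\alpha'$ grow at most exponentially as $s\to-\infty$. Since $\alpha''=\frac43s\alpha'+\frac23\alpha$, it follows that
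$$\alpha'(s)=\tfrac23\,e^{2s^2/3}\int_{-\infty}^se^{-2u^2/3}\alpha(u)\,du .$$
The function $\alpha$ cannot vanish on an interval. Therefore $\alpha>0$ on $[s_0,\infty)$, and $\alpha$ grows faster than any exponential as $s\to+\infty$.

Consequently $\xi\to-\infty$. Also $\alpha>4|\xi|$ at arbitrarily large times, since otherwise $\xi$ and $\alpha$ would grow at most exponentially. Finally, the normalised limit of $(t-9/t)\sin\theta=a+p\cos\theta$ is $\zeta=\alpha+\frac43s\xi$. It satisfies $\zeta'=2\xi$, so $\zeta\to-\infty$.

Put $P=\Lambda+100$. We conclude that for large $m$ the solution keeps $a>0$, passes a maximum of $t$, and reaches a point where
$$\pi/2<\theta<\pi,\qquad2.9<t<3,\qquad p>P,\qquad y<-4 .$$

*Step 3: reaching the neck.* Continue from this point while $\theta<3\pi/2$, $t>2$ and $p>P-10$.

We claim that $y<-4$ persists. For $\theta\ge\pi$ this holds because $y\le-p$. If $y=-4$ with $\theta<\pi$, then $(9/t-t)|\tan\theta|\ge86$. So $\sin\theta>1/2$ and $l\ge42$, and (14) gives $y'\le-168+18<0$. This proves the claim. It follows that $a>4|\cos\theta|$ and $t>2.9-\pi/4>2.1$.

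The time spent with $\theta\le\pi$ is therefore finite, and the time spent with $\pi\le\theta\le5\pi/4$ is less than $0.3$. For $\theta\ge5\pi/4$, the function $\eta=3-t$ satisfies $\eta>0$, $\eta'>0$ and
$$\eta''=(t-9/t)\sin^2\theta-p\sin\theta\cos\theta\le-\eta .$$
Thus $\arctan(\eta/\eta')$ increases at rate at least one, and this stage lasts at most $\pi/2$. The total time with $\theta\ge\pi$ is less than $2$.

By (10), $p$ decreases by at most $\frac32\pi+\frac74\cdot2<9$ during this step. So neither $t=2$ nor $p=P-10$ is reached. The solution arrives at $\theta=3\pi/2$, which is a neck with $2<t<3$ and $l=-p<10-P<0$.

*Step 4: the next entry.* Replace $(\theta,p)$ by $(2\pi-\theta,-p)$. The neck now has $\theta=\pi/2$ and $p<10-P$. Just after it, $\theta<\pi/2$ and $y$ starts from $-\infty$.

While $y<0$ and $p<20-P$, we have $(9/t-t)\tan\theta>80$. Hence $t<3$, $\sin\theta>1/2$ and $l<0$. By (14),
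$$y'\ge\tfrac12\big(y^2+\tfrac23\big).$$
So this stage lasts at most $\pi\sqrt{3/2}<4$. During it, $p$ increases by at most $\frac74\cdot4+\frac32\cdot\frac\pi2<10$. It therefore ends with $y=0$, at an entry of depth $P-20>\Lambda$. ∎

**Lemma 5.5.** *Fix $j\ge1$. For all sufficiently large $\lambda$, the solution $\gamma_\lambda$ has at least $j$ necks, and $l<0$ at each of the first $j$.*

*Proof.* The rescaled triple $(\lambda t,\theta,p/\lambda)$, as a function of $\lambda s$, is the regular solution with $C=0$, $\mu=-\lambda^{-2}$ and $p_0=-1$. By continuous dependence at $\mu=0$, there is a $\delta>0$ such that $p\le-\lambda/2$ at $t=\delta/\lambda$ for all large $\lambda$. At that point $G\ge c\lambda^{2/3}$, with $c>0$ independent of $\lambda$.

By Lemma 5.1, $p\to-\infty$ as $\lambda\to\infty$, uniformly on the part $1\le t\le2$ of the initial arc. On that part $y>0$ and $\int_1^2y\,dt<\pi/2$, so $y\le2$ somewhere. Thus, before its first critical point, $\gamma_\lambda$ has an entry whose depth tends to infinity with $\lambda$. Now apply Lemma 5.4 $j$ times. ∎

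### 5.3 Proof of Theorem C

Fix $j\ge1$. Let $J$ be the set of $\lambda>0$ for which $\gamma_\lambda$ has at least $j$ necks, with $l<0$ at each of the first $j$. By nondegeneracy, $J$ is open. By Lemma 5.5, it contains all large $\lambda$. It does not contain $\sqrt{10}$, because the round solution has no neck. Hence
$$\lambda_j=\sup\big((0,\infty)\setminus J\big)$$
is finite and positive, and lies in $\overline J\setminus J$.

By Lemma 5.3, $\gamma_{\lambda_j}$ has at least $j$ necks, with $l\le0$ at the first $j$. Since $\lambda_j\notin J$, we have $l=0$ at one of them. There $p=\cos\theta=0$. Lemma 2.2 now gives a smooth $G_2$-invariant soliton on $S^7$ with $C=0$ and $\mu=-1$. Its number of necks is finite and at least $j$.

This soliton has a neck, so $\lambda_j\ne\sqrt{10}$. Thus $l'(0)=1-\lambda_j^2/10\neq0$, and $H$ is nonconstant by (6). Since $H$ is analytic in $s$, the connected components of its level sets are exactly the $G_2$-orbits.

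The volume of a principal orbit is a constant multiple of $t^6$. So the number of necks is the number of interior local minima of the volume function on the interval of orbits. This number is invariant under isomorphism and scaling, and it is unbounded as $j\to\infty$. We therefore obtain infinitely many distinct solitons. ∎
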